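\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Minimal models of generalized pairs with arbitrary nef part]{Minimal models of log canonical generalized pairs with arbitrary nef part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14C20, 14E05}

\begin{abstract}
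Let $(X,B,\Mm)/U$ be an lc generalized pair, not necessarily NQC or $\Qq$-factorial, and let $A$ be the pullback of an ample$/U$ divisor by a morphism $X\to Z$. We prove that every $(K_X+B+A+\Mm_X)$-MMP$/U$ with scaling of an ample divisor terminates, provided that $K_X+B+\Mm_X$ has numerical dimension at most zero over $Z$ on $X$ and on each vertical lc center. In particular, a minimal model or a Mori fiber space exists whenever $-(K_X+B+\Mm_X)$ is nef$/U$. When $A$ is ample$/U$, every MMP terminates, and it ends with a good minimal model or a Mori fiber space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is $\mathbb C$.

Generalized pairs (\emph{g-pairs}) were defined by Birkar and Zhang \cite{BZ16}. A g-pair is \emph{NQC} if its nef part is a non-negative combination of nef Cartier b-divisors. This condition makes the coefficients produced by adjunction discrete, and most existence theorems for minimal models of lc g-pairs rely on it. Two such theorems are due to Liu and Xie. They extend results on usual pairs from \cite{HH20} and from \cite{Bir12,HX13,Has19}.

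\begin{thm}[{\cite[Theorem 1.3]{LX25}}]\label{old1}
If $(X,B+A,\Mm)/U$ is an NQC lc g-pair with $B,A\geq0$ and $A$ ample$/U$, then it has a log minimal model or a Mori fiber space. The minimal model is good if $\Mm_X$ is $\Rr$-Cartier.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{LX25}}]\label{old2}
Suppose that $(X,B,\Mm)/U$ and $(X,B+C,\Mm)/U$ are NQC lc g-pairs with $C\geq0$ and $K_X+B+C+\Mm_X\sim_{\Rr,U}0$. Then $(X,B,\Mm)/U$ has a log minimal model or a Mori fiber space. If it is $\Qq$-factorial dlt, then its MMP with scaling of an ample divisor terminates.
\end{thm}

In both theorems the minimal models are now known to be good \cite{LX23,TX24}. The preprint \cite{OAI26} gives minimal models or Mori fiber spaces for all projective lc g-pairs with rational data.

Less is known for arbitrary nef parts. The cone and contraction theorems were proved in \cite{CHLX23}. Hu and Liu constructed flips, obtained a good log minimal model or a Mori fiber space in Theorem \ref{old2} without the NQC condition, and reduced the non-NQC version of Theorem \ref{old1} to usual pairs when $X$ is $\Qq$-factorial \cite[Theorems 1.1, 1.3, 1.5]{HL26}. In another direction, Hu and Huang \cite{HH26}, building on Hashizume \cite{Has26}, showed that every MMP terminates for a usual lc pair whose boundary contains an ample divisor.

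Our main theorem allows any nef part, and replaces the hypotheses of both theorems by one numerical condition on general fibers. For a morphism $V\to Z$, we write $\kappa_\sigma(V/Z,\cdot)$ for the numerical dimension on a very general fiber of its Stein factorization.

\begin{thm}\label{main}
Let $(X,B,\Mm)/U$ be an lc g-pair, $\pi:X\to Z$ a surjective morphism$/U$ to a variety projective over $U$, and $A=\pi^*H$ for an ample$/U$ $\Rr$-divisor $H$. Assume that
\[
\kappa_\sigma\big(V/Z,(K_X+B+\Mm_X)|_V\big)\leq0
\]
when $V=X$, and when $V$ is the normalization of an lc center that does not dominate $Z$.

Then every $(K_X+B+A+\Mm_X)$-MMP$/U$ with scaling of an ample$/U$ $\Rr$-divisor terminates. It ends with a Mori fiber space, or with a minimal model on which the transform of $K_X+B+A+\Mm_X$ is NQC$/U$.
\end{thm}

For $Z=X$ the assumption is empty, and scaling is not needed.

\begin{thm}\label{ample}
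Let $(X,B,\Mm)/U$ be an lc g-pair and $A$ an ample$/U$ $\Rr$-divisor. Then every $(K_X+B+A+\Mm_X)$-MMP$/U$ terminates. It ends with a good minimal model or a Mori fiber space.
\end{thm}

The other extreme, where $Z$ is the image of $X$ in $U$, gives the following.

\begin{cor}\label{antinef}
Let $(X,B,\Mm)/U$ be an lc g-pair satisfying one of these conditions:
\begin{enumerate}
\item $-(K_X+B+\Mm_X)$ is nef$/U$;
\item there is an lc g-pair $(X,B+C,\Mm+\Nn)/U$, with $C\geq0$ and $\Nn$ nef$/U$, such that $K_X+B+C+\Mm_X+\Nn_X\equiv_U0$;
\item $-(K_X+B+\Mm_X)$ is pseudo-effective$/U$ on $X$ and on the normalization of every lc center.
\end{enumerate}
Then every $(K_X+B+\Mm_X)$-MMP$/U$ with scaling of an ample$/U$ $\Rr$-divisor terminates.
\end{cor}

Theorem \ref{old2} and \cite[Theorem 1.3]{HL26} concern the case of (2) where $\Nn=0$ and the equivalence is linear. Condition (3) asks for no complement at all.

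Under our numerical hypotheses the minimal model need not be good, as \cite[Example 1.5(2)]{LX25} shows. We do not know whether the scaling can be dropped from Theorem \ref{main} for general $Z$. The proofs use neither \cite{OAI26} nor the general abundance conjecture.

\medskip

\noindent\textit{Idea of the proof}. Write $D=K_X+B+A+\Mm_X$. Without the NQC condition, a coefficient of the boundary on an lc center might decrease forever during an MMP. This cannot happen if each rational approximation of $D$ dominates a nef b-divisor, with equality near the generic point of the center. The argument adapts the codimension two index bound of \cite{HL26} and the finite covers of lc centers of \cite{HH26}. It suffices for Theorem \ref{ample}.

The new work for Theorem \ref{main} is the construction of these nef b-divisors. The essential case is that $X\to U$ is birational and $D$ is nef over an open subset of $U$. A nef divisor over an open subset has no nef extension in general, even if it is numerically trivial \cite{Xie25}. We build one from two pieces.
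\begin{itemize}
\item Lowering the coefficients of the lc divisors with smallest image gives a nef b-divisor, by induction.
\item On the union of these divisors, the limit of the infinite MMP makes the numerically trivial extensions of $D$ on the components compatible.
\end{itemize}
We then take the maximum of the two pieces, as one does when gluing plurisubharmonic functions.

\medskip

\noindent\textit{Structure of the paper}. Section 2 collects preliminaries. Section 3 treats special termination, and Section 4 relates minimal models to termination with scaling. Section 5 reduces Theorem \ref{main} to birational $\pi$. The extension results of Section 6 are used to settle that case in Section 7. The main theorems are proved in Section 8.

\section{Preliminaries}

We follow the terminology of \cite{KM98,BCHM10,LX25}. Varieties are quasi-projective, lc centers are proper subvarieties, and b-divisors are $\Rr$-Cartier. When the g-pair on $X$ is clear, we write $D_X=K_X+B+\Mm_X$, and $a(P,X)$ for the log discrepancy of $P$. Canonical divisors on birational models are chosen compatibly.

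The b-divisor defined by an $\Rr$-Cartier divisor $L$ is $\ov L$. A b-divisor is \emph{exceptional over} $X$ if its trace on $X$ is zero. If a b-divisor descends to a model that is isomorphic to $X$ over the generic point of a subvariety, we restrict it to that subvariety through the strict transform. We use the negativity lemma in this form: if $\Nn$ is nef over $X$ and $\Nn_X\leq L$ with $L$ $\Rr$-Cartier, then $\Nn\leq\ov L$. In particular, a numerically trivial b-divisor descends to every $\Qq$-factorial model.

A \emph{log smooth model} of an lc g-pair is a log resolution $p:W\to X$ to which $\Mm$ descends, with boundary $\sum_P\max\{0,1-a(P,X)\}P$. It has the same lc places as $X$. The divisor $D_W-p^*D_X$ is effective and exceptional, and contains no lc center. For dlt models and adjunction, see \cite[Proposition 3.10, Lemma 2.9]{HL22}.

A pseudo-effective divisor $L$ on a smooth projective variety has $\kappa_\sigma(L)=0$ if and only if $P_\sigma(L)\equiv0$ \cite[V.1.12]{Nak04}. We also use the invariance properties of $\kappa_\sigma$ in \cite[Lemma 2.3]{LX25}.

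\subsection{The MMP for generalized pairs}

An \emph{elementary diagram} consists of lc g-pairs on $X$ and $X^+$ with the same nef part, and projective birational morphisms $X\to T\leftarrow X^+$ over $U$ to a normal variety. We require that $X^+\to T$ is small, that the boundary on $X^+$ is the transform of that on $X$, and that $-D_X$ and $D_{X^+}$ are ample$/T$.

Let $C\subset T$ be the locus over which one of the two morphisms is not an isomorphism. By the negativity lemma, $\ov{D_X}-\ov{D_{X^+}}$ is effective, and its support on the normalized graph is exactly the preimage of $C$. The diagram \emph{meets} a closed subset of $X$ if the image of that subset meets $C$.

\begin{thm}\label{known}
Let $(X,B,\Mm)/U$ be a g-pair.
\begin{enumerate}
\item \cite[Theorem 2.1.1]{CHLX23} For $G$ ample$/U$, the cone $\ov{NE}(X/U)$ is the sum of its $(D_X+G)$-non-negative part, the image of the cone of the non-lc locus, and finitely many rays spanned by curves.
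\item \cite[Theorem 2.1.1]{CHLX23}, \cite[Theorem 1.1]{HL26} If the g-pair is lc, each $D_X$-negative extremal ray contains a curve $\ell$ with $D_X\cdot\ell\geq-2\dim X$. Its contraction exists, and so does the flip. Cartier divisors that are trivial on the ray descend to Cartier divisors.
\item \cite[Theorem A(2)]{CHLX23} If the g-pair is lc, $G$ is ample$/U$ and $D_X+G$ is nef$/U$, then $D_X+G$ is semi-ample$/U$.
\item \cite[Proposition 5.6]{HL26}, \cite[Lemma 2.2]{HH26} Given an elementary diagram and a $\Qq$-factorial dlt model of $X$, a finite MMP over $T$ leads to a $\Qq$-factorial dlt model of $X^+$. It is an isomorphism over $T\setminus C$, and has at least one step if $C\neq\emptyset$.
\item \cite[Theorem 1.1]{HH26} If $(X,\Delta)$ is an lc pair and $\Delta\geq G\geq0$ with $G$ ample$/U$, then every $(K_X+\Delta)$-MMP$/U$ terminates.
\end{enumerate}
\end{thm}

By (2), $\Rr$-Cartier divisors remain $\Rr$-Cartier during an MMP. An MMP on $\Qq$-factorial varieties restricts to an MMP over any open subset of the base, once isomorphisms are discarded, and scaling is preserved. This is because restriction is surjective on $N^1$.

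\begin{thm}[{Canonical bundle formula, \cite[Section 11.4]{CHLX23}}]\label{cbf}
Let $(X,B,\Mm)/U$ be an lc g-pair and $g:X\to Y$ a contraction$/U$ with $D_X\sim_{\Rr,Y}0$. There is an lc g-pair $(Y,B_Y,\Mm^Y)/U$ such that $D_X\sim_\Rr g^*D_Y$ and
\begin{equation}\label{disc}
a(Q,Y)=\min_P a(P,X)/\mu_P
\end{equation}
for each prime divisor $Q$ over $Y$. Here $P$ runs through the prime divisors over $X$ with $\ord_P|_{\mathbb C(Y)}=\mu_P\ord_Q$ and $\mu_P>0$.
\end{thm}

If $(Y,\Theta,\Mm)/U$ is $\Qq$-factorial dlt and $\Mm$ is big$/U$, then Kodaira's lemma gives
\begin{equation}\label{kod}
D_Y-\lfloor\Theta\rfloor\sim_{\Rr,U}K_Y+\Delta+2G,
\end{equation}
with $\Delta,G\geq0$, $G$ ample$/U$ and $(Y,\Delta+2G)$ klt.

\begin{lem}[{cf. \cite[Lemma 2.3]{HH26}}]\label{away}
Consider a sequence of elementary diagrams with $\Mm$ big$/U$, none of which meets an lc center. Then all but finitely many of them consist of isomorphisms.
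\end{lem}
\begin{proof}
Lift the sequence to a dlt model $(Y,\Theta,\Mm)$ by Theorem \ref{known}(4). The contracted curves avoid the transforms of $\lfloor\Theta\rfloor$, so the lift is a $(D_Y-\lfloor\Theta\rfloor)$-MMP. It is finite by \eqref{kod} and Theorem \ref{known}(5).
\end{proof}

\begin{lem}\label{trivial}
Let $(X,B,\Mm)/U$ be lc and $N$ an NQC$/U$ divisor on $X$. For $\alpha\gg0$, every $(D_X+\alpha N)$-MMP$/U$ is $N$-trivial.
\end{lem}
\begin{proof}
Write $N=\sum r_jN_j$ with $r_j>0$ and $N_j$ nef Cartier, and take $\alpha>2\dim X/\min r_j$. By the length bound, each $N_j$ is trivial on the first ray. Hence the $N_j$ stay nef and Cartier, the g-pair stays lc, and the argument repeats.
\end{proof}

\begin{lem}[{cf. \cite[Lemma 4.1]{LX25}}]\label{contract}
Let $(X,B,\Mm)/U$ be a $\Qq$-factorial lc g-pair with $X$ klt, and $X\to Y$ a contraction$/U$. Suppose that $D_X\sim_{\Rr,Y}R\geq0$, that $\kappa_\sigma(X/Y,D_X)=0$, and that the vertical part of $R$ is very exceptional$/Y$. Then some finite $D_X$-MMP$/Y$ contracts $R$.
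\end{lem}
\begin{proof}
An MMP$/Y$ with ample scaling terminates or has scaling numbers tending to zero \cite[Lemma 4.4]{BZ16}. So $R$ becomes movable$/Y$ after finitely many steps. Its horizontal part is then zero, as $\kappa_\sigma=0$. Only components of $R$ have been contracted, so the rest is still very exceptional. It is contracted by \cite[Lemma 2.6]{LX25}, which does not assume NQC.
\end{proof}

\subsection{Rational approximation}

A $\Qq$-linear map $\theta:\Rr\to\Qq$ acts on divisors through their coefficients. It commutes with pullback and pushforward. If $L$ is $\Rr$-Cartier, then $\theta L$ is $\Qq$-Cartier and $\theta L\cdot\ell=\theta(L\cdot\ell)$ for each curve $\ell$.

We say that $\theta$ is \emph{near the identity} if $|\theta(r)-r|$ is sufficiently small for all $r$ in a suitable finite set. Every divisor $L$ is a convex combination of divisors $\theta L$ with $\theta$ as near the identity as we like. It follows that
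\[
L\text{ is NQC}/U\iff\theta L\text{ is nef}/U\text{ for all }\theta\text{ near the identity}.
\]
Thus being NQC is a numerical property, and it can be checked after a surjective pullback.

\begin{lem}\label{nqc}
Let $(X,B,\Mm)/U$ be lc with $\Mm$ big$/U$. If $D_X$ is nef$/U$, and is NQC$/U$ on every lc center, then $D_X$ is NQC$/U$.
\end{lem}
\begin{proof}
Pass to a dlt model $Y$ and use \eqref{kod}. By Theorem \ref{known}(1) for $(Y,\Delta+\lfloor\Theta\rfloor)$, the cone of curves is the sum of its $(D_Y-G)$-non-negative part, the image of the cone of $\lfloor\Theta\rfloor$, and finitely many rays $\Rr_{\geq0}\ell_j$. For $\theta$ near the identity, $\theta D_Y-D_Y+G$ is ample$/U$, $\theta D_Y$ is nef$/U$ on $\lfloor\Theta\rfloor$, and $\theta(D_Y\cdot\ell_j)\geq0$. So $\theta D_Y$ is nef$/U$.
\end{proof}

\subsection{Numerically vertical divisors}

Let $W\to Z$ be a surjective morphism of varieties projective over $U$, with $W$ smooth. A divisor on $W$ is \emph{numerically vertical} over $Z$ if it is numerically equivalent over $U$ to an $\Rr$-divisor that does not dominate $Z$.

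For a generically finite projective surjection $h:Y\to Y'$ with $Y'$ smooth, an $\Rr$-Cartier divisor $L$ on $Y$ and a complete curve $\ell\subset Y'$, we have
\begin{equation}\label{proj}
h_*L\cdot\ell=L\cdot h^!\ell.
\end{equation}
Here the $1$-cycle $h^!\ell$ is supported on $h^{-1}(\ell)$ and pushes forward to $(\deg h)\ell$. In particular, $h_*$ preserves numerical triviality over $U$.

The next lemma is a relative form of a known descent result, cf. \cite{Leh15}.

\begin{lem}\label{descent}
If $W\to Z$ is a contraction and $N$ is nef$/U$ and numerically trivial on the generic fiber, then $N$ is numerically vertical over $Z$.
\end{lem}
\begin{proof}
By flattening, take a birational model $g:W'\to Z'$ which is an equidimensional contraction with $Z'$ smooth. The pullback of $N$ is nef and has degree zero on each fiber cycle, so it is numerically trivial on every fiber.

Fix a curve $\ell\subset Z'$ over a point of $U$. On a resolution of any surface in $g^{-1}(\ell)$ dominating $\ell$, the Hodge index theorem shows that $N$ is numerically a multiple of the fiber. Since $g$ has connected fibers, any two curves dominating $\ell$ are joined by a chain of such surfaces, in which consecutive members share a curve dominating $\ell$. So there is a number $c(\ell)$ with $N\cdot\ell'=c(\ell)\deg(\ell'/\ell)$ for every curve $\ell'\subset g^{-1}(\ell)$.

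Take a normalized multisection $h:Y\to Z'$ of $g$, and put $N'=h_*(N|_Y)/\deg h$. By \eqref{proj}, $N'\cdot\ell=c(\ell)$. Hence $N\equiv_Ug^*N'$, and we push forward to $W$.
\end{proof}

\section{Special termination}\label{sec:st}

In this section $(X,B,\Mm)/U$ is an lc g-pair, $D=D_X$, and $A$ is a nef$/U$ divisor on $X$ such that $\Mm-\ov A$ is nef$/U$. Fix a finite or infinite $D$-MMP$/U$ with $X_0=X$, steps $X_i\to T_i\leftarrow X_{i+1}$, and loci $C_i\subset T_i$ as above. A subscript $i$ denotes the transform on $X_i$.

An lc center of $X$ \emph{survives} if every step is an isomorphism at its generic point. Log discrepancies increase strictly over $C_i$. Hence $X_i\dashrightarrow X$ is an isomorphism at the generic points of all lc centers of $X_i$, and for $i\gg0$ all these centers survive.

\subsection{Adjunction to a surviving center}

We follow \cite[Section 3]{HH26}. Let $V$ survive. Choose a $\Qq$-factorial dlt model of $X$ carrying an lc place $E$ with center $V$, and lift the MMP to dlt models $h_i:Y_i\to X_i$. Let $E_i\subset Y_i$ be the transform of $E$, with the g-pair given by adjunction. Let $E_i\to S_i\to V_i$ be the Stein factorization. The $S_i$ are birational to $S:=S_0$. For an $\Rr$-Cartier divisor $L$ on $X$, define the b-divisor
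\[
\Delta_i(L):=(\ov{L_i}-\ov L)|_S .
\]
The $\Delta_i(D)$ decrease, and $\Delta_i(D)=\Delta_{i+1}(D)$ exactly when the $i$-th step does not meet $V_i$.

Apply Theorem \ref{cbf} to $E_0\to S$ with $\ov A$ removed from the nef part, and then add it back. We get an lc g-pair $(S,B_S,\Mm^S)/U$ such that $D_S\sim_\Rr D|_S$ and $\Mm^S-\ov{A|_S}$ is nef$/U$. Define $(S_i,B_{S_i},\Mm^S)$ by
\[
\ov{D_{S_i}}=\ov{D_S}+\Delta_i(D).
\]
The log discrepancies of $E_i$ exceed those of $E_0$ by the pullback of $-\Delta_i(D)$. So \eqref{disc} holds for $E_i\to S_i$ for every $i$. It follows that $B_{S_i}\geq0$ and that $S_i$ is lc. Moreover, each lc center of $S_i$ maps onto an lc center of $X_i$ properly contained in $V_i$.

\begin{defn}
An $\Rr$-divisor on $X$ is \emph{tame along $V$} if it is a positive combination of $\Qq$-Cartier $\Qq$-divisors $L$ with the following property: for some $j$ there is a nef$/U$ b-divisor $\Nn\leq\ov{L_j}$, with equality over a neighborhood of the generic point of $V_j$.
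\end{defn}

NQC$/U$ divisors are tame.

\begin{lem}\label{discrete}
Fix $m$ and a prime divisor $Q$ over $S$ with $a(Q,S_m)>0$. Put
\[
I_Q=\{i\geq m\mid Q\text{ is a divisor on }S_i\},\qquad\delta_i(L)=\mult_Q\Delta_i(L).
\]
\begin{enumerate}
\item $\delta_i(A)\leq1$ for $i\in I_Q$.
\item If $L$ is tame along $V$ and $\{\delta_i(L)\}_{i\in I_Q}$ is bounded above, then this set is finite.
\end{enumerate}
\end{lem}
\begin{proof}
Let $i\in I_Q$. Choose a prime divisor $P$ on $E_i$ dominating $Q$, and put $\mu=\mu_P$. Since $h_i$ extracts only lc places, $h_i^*L_i$ is the trace of $\ov L$ on $Y_i$ for every $L$.

Removing $\ov A$ from the nef part on $Y_i$ lowers the coefficient of $P$ in the boundary of $E_i$ by $\mu\delta_i(A)$. The new coefficient is non-negative, which proves (1).

For (2), let $r$ be the index of $Y_i$ at the generic point of $P$. This is a plt point of $(Y_i,E_i)$, since $a(P,E_i)>0$ by \eqref{disc}. By \cite[16.6]{Kol92}, $r$ times any Weil divisor is Cartier there, and
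\[
1/r\geq a(P,E_i)\geq\mu\,a(Q,S_i)\geq\mu\,a(Q,S_m).
\]
So $r\mu$ is bounded. If $L'$ is a Cartier divisor on $X$, moved so as not to contain $V$, then $h_i^*L'_i$ is integral and $r\mu\,\delta_i(L')\in\mathbb Z$. Thus for each $\Qq$-Cartier $\Qq$-divisor $L'$, the numbers $\delta_i(L')$ with $i\in I_Q$ have bounded denominators.

Now let $L'$ be one of the summands of $L$, with $\Nn\leq\ov{L'_j}$ as in the definition. The b-divisor $\Nn-\ov{L'}$ vanishes over a neighborhood of the generic point of $V$. So it is at least $-\ov R$ for an effective Cartier divisor $R$ on $X$ not containing $V$. For $i\geq j$, negativity gives $\ov{L'_i}\geq\Nn$, hence $\Delta_i(L')\geq-\ov{R|_S}$. Thus each summand of $\delta_i(L)$ is bounded below, and therefore also above. So each takes finitely many values.
\end{proof}

\subsection{Critical centers}

A surviving center $V$ is \emph{critical} if infinitely many steps meet it, while only finitely many meet each surviving center properly contained in it. Every surviving center that is met infinitely often contains a critical one.

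Let $V$ be critical. Choose $m$ such that all lc centers of $X_m$ survive, and no step with $i\geq m$ meets those properly contained in $V_i$. Let $\mathcal Q$ be the set of prime divisors $Q$ over $S_m$ with $a(Q,S_m)<1$ whose center is not contained in $\Nklt(S_m)$. It is finite, by \cite[Proposition 2.36]{KM98} applied over the klt locus.

\begin{prop}\label{stable}
Assume that $\{\delta_i(D)\}_{i\in I_Q}$ is finite for each $Q\in\mathcal Q$. Then for $i\gg0$, no divisor on $S_{i+1}$ maps into $C_i$. The assumption holds if $A$ is NQC$/U$ and $D+cA$ is tame along $V$ for some $c\geq0$.
\end{prop}

When this conclusion holds, we say that the MMP is \emph{stable on $V$}.

\begin{proof}
Suppose that $i\geq m$ and that a divisor $Q\subset S_{i+1}$ maps into $C_i$. Then $\delta_{i+1}(D)<\delta_i(D)$ and $a(Q,S_m)<a(Q,S_{i+1})\leq1$. Its center is not contained in $\Nklt(S_m)$, because no step meets the image of that locus. So $Q\in\mathcal Q$. As $\delta_i(D)$ is non-increasing, each $Q\in\mathcal Q$ occurs in this way only finitely often.

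For the last assertion, apply Lemma \ref{discrete} to $A$ and to $D+cA$, using $\delta_i(D)\leq0$.
\end{proof}

\begin{thm}\label{full}
If $A$ is ample$/U$, then the MMP is finite.
\end{thm}
\begin{proof}
Suppose that $V$ is critical. Since $D+cA$ is ample$/U$ for $c\gg0$, the MMP is stable on $V$. Let $T_i'$ be the Stein factorization of $S_i\to T_i$. For $i\gg0$, the maps $S_i\to T'_i\leftarrow S_{i+1}$ form an elementary diagram which meets no lc center of $S_i$. The nef part $\Mm^S$ is big$/U$, as $A|_S$ is ample$/U$. By Lemma \ref{away}, $\Delta_i(D)$ is eventually constant, a contradiction.

So the steps eventually avoid all lc centers, and Lemma \ref{away} applies to the MMP itself.
\end{proof}

\section{NQC models and the Nakayama--Zariski decomposition}

Consider a $D$-MMP$/U$ of an lc g-pair with scaling of an ample$/U$ divisor $G$, with scaling numbers $\lambda_i$. Up to $\sim_{\Rr,U}$, we always take $G$ effective and containing no lc center. We have
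\begin{equation}\label{scaling}
\ov{D_i}-\ov{D_{i+1}}=\lambda_i(\ov{G_{i+1}}-\ov{G_i})\geq0 .
\end{equation}
If the MMP is infinite, then $\lambda_i\to0$. Otherwise it would be a $(D+\epsilon G)$-MMP for some $\epsilon>0$, contradicting Theorem \ref{full}. For $j\geq i$ we have
\begin{equation}\label{psef}
\ov{D_i+\lambda_jG_i}\geq\ov{D_j+\lambda_jG_j},
\end{equation}
and the right side is nef$/U$. So in an infinite MMP, every $D_{S_i}$ is pseudo-effective$/U$.

\begin{defn}
An \emph{NQC model} of an lc g-pair $(X,B,\Mm)/U$ is a birational lc g-pair $(Y,B_Y,\Mm)/U$ such that $D_Y$ is NQC$/U$ and $\ov{D_X}-\ov{D_Y}$ is effective and exceptional over $Y$.
\end{defn}

By negativity, $\ov{D_Y}$ is the largest nef$/U$ b-divisor below $\ov{D_X}$. In particular, if $D_X$ is nef$/U$ and $X$ has an NQC model, then $D_X$ is NQC$/U$.

The next lemma uses the idea of \cite[Theorem 4.1]{Bir12}.

\begin{lem}\label{rigid}
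Suppose that $(X,B,\Mm)/U$ has an NQC model. Let $G\geq0$ be an $\Rr$-Cartier divisor containing no lc center. There is $t_0>0$ such that, for every prime divisor $P$ over $X$, the function $t\mapsto\sigma_P(X/U,D_X+tG)$ is finite and affine on $(0,t_0]$.
\end{lem}
\begin{proof}
By \cite[Lemmas 3.3 and 3.4]{LX25}, $\sigma_P$ vanishes on nef divisors, and adding an effective exceptional divisor $F$ to a pullback increases $\sigma_P$ by $\mult_PF$.

Let $p:W\to X$ be a log smooth model that dominates the NQC model $Y$. Then $\ov{D_W}-\ov{D_Y}$ is effective and exceptional over $Y$. Lemma \ref{contract} gives a finite MMP $W\dashrightarrow W'$ such that $D':=D_{W'}$ is the pullback of $D_Y$. Choose $t_1>0$ such that, for $t\leq t_1$, adding $tp^*G$ to the boundary keeps $W$ lc and keeps $W\dashrightarrow W'$ a partial MMP. Let $G'$ be the transform of $p^*G$. The functions $\sigma_P(D_X+tG)$ and $\sigma_P(D'+tG')$ differ by an affine function on $(0,t_1]$, and the second is at most $t\mult_P\ov{G'}$.

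For a fixed $\alpha\gg0$, run a $(D'+t_1G'+\alpha D')$-MMP$/U$ with scaling of an ample divisor $H$. It is $D'$-trivial by Lemma \ref{trivial}, and its scaling numbers $\mu_j$ reach or tend to zero. Computing on the $j$-th model shows that $\sigma_P(\beta D'+t_1G'+\mu_jH)$ is independent of $\beta\geq1+\alpha$. In the limit, the same holds for $\sigma_P(\beta D'+t_1G')$. By homogeneity, $\sigma_P(D'+tG')$ is linear for $t\leq t_1/(1+\alpha)$.
\end{proof}

\begin{prop}\label{term}
Let $(X,B,\Mm)/U$ be an lc g-pair.
\begin{enumerate}
\item If it has an NQC model, then every MMP with ample scaling ends with an NQC model.
\item Let $X'$ be a birational lc g-pair such that $\ov{D_X}-\ov{D_{X'}}$ is effective and exceptional over $X'$. Then $X$ has an NQC model if and only if $X'$ has one.
\item An MMP with ample scaling cannot be stable on a critical center $V$ for which $S_m$ has an NQC model for all $m\gg0$.
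\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that the MMP is infinite. For $t\in[\lambda_i,\lambda_{i-1}]$ and every $P$,
\[
\sigma_P(D+tG)=\mult_P\big(\ov{D+tG}-\ov{D_i+tG_i}\big).
\]
Infinitely many of these intervals have positive length and lie in $(0,t_0]$. By Lemma \ref{rigid}, $\ov{D_i}$ is the same for all such $i$, a contradiction. The last model of the MMP gives the largest nef$/U$ b-divisor below $\ov D$, so it is an NQC model.

(2) By negativity, an NQC model of $X$ is one of $X'$. Conversely, an NQC model of $X'$ obtained from (1) extracts no divisor, so it is an NQC model of $X$.

(3) By stability, for $i\geq m\gg0$ the map $X_i\dashrightarrow X_m$ is an isomorphism at the image of the generic point of each divisor on $S_i$. So for $i>m$ and $t\in[\lambda_i,\lambda_{i-1}]$, the b-divisor
\begin{equation}\label{exc}
\big(\ov{D_m+tG_m}-\ov{D_i+tG_i}\big)|_S
\end{equation}
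is effective and exceptional over $S_i$. Also $G_m|_{S_m}$ contains no lc center. The argument of (1), applied to $S_m$, shows that $\Delta_i(D)$ is eventually constant. So $V$ is not critical.
\end{proof}

\section{Reduction via the canonical bundle formula}

The hypothesis of Theorem \ref{main} on lc centers is not obviously preserved when we pass to the base of a fibration. We replace it with a weaker condition that is preserved.

Let $\pi:X\to Z$ be a contraction, $E$ a prime divisor over $X$, and $\eta$ the generic point of its image in $Z$. Realize $E$ on a model of $X$, and fix an ample class $h$ on the generic fiber $E_\eta$, of dimension $d$. Put
\[
\deg_E\Nn=\Nn|_{E_\eta}\cdot h^{d-1},
\]
and $\deg_E\Nn=0$ if $d=0$. On nef b-divisors, other choices change this degree by a bounded factor. More generally, the degree of a nef class is at most a constant times the degree of its pullback by a fixed dominant map.

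\begin{defn}
Let $D$ be $\Rr$-Cartier on $X$ and $\Gg$ a b-divisor. A \emph{test divisor} for $(D,\Gg,E)$ is a b-divisor $\Nn$, defined and nef over a neighborhood of $\eta$, such that $\Nn\leq s\ov D+\Gg$ for some $s\geq0$, with equality along $E$. We say that $D$ is \emph{bounded along $E$} if, for each $\Gg$, the degrees $\deg_E\Nn$ of the test divisors are bounded.
\end{defn}

\begin{lem}\label{bounded}
\begin{enumerate}
\item Let $V$ be the normalization of the center of $E$ on $X$. If $\kappa_\sigma(V/Z,D|_V)\leq0$, then $D$ is bounded along $E$.
\item Let $Y\to Z$ be a contraction and $g:X\dashrightarrow Y$ a dominant map$/Z$ such that $\ord_E$ restricts to a positive multiple of $\ord_Q$. Suppose that $\ov D\equiv_Zg^*\ov L+\mathbf F$, where $\mathbf F\geq0$ and $\mult_E\mathbf F=0$. If $D$ is bounded along $E$, then $L$ is bounded along $Q$.
\item Let $p:W\to X$ be birational and $F\geq0$ an exceptional $\Rr$-Cartier divisor with $\mult_E\ov F=0$. If $D$ is bounded along $E$, then so is $p^*D+F$.
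\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a model on which $E$ is smooth and $\Gg$ descends. Let $F$ be a component of the geometric generic fiber of $E$, so that $\kappa_\sigma(D|_F)\leq0$. For a test divisor $\Nn$, the trace $N$ of $\Nn|_F$ is movable. We have $N+R\equiv sD|_F+G'$, where $R\geq0$ and $G'$ is a fixed ample divisor. If $D|_F$ is not pseudo-effective, then $s$ is bounded, and so is $\deg N$.

Otherwise $D|_F\equiv\Gamma:=N_\sigma(D|_F)$. Then $P_\sigma(s\Gamma+G')=G'+\Gamma_s$ with $0\leq\Gamma_s\leq s\Gamma$, and $\deg N\leq\deg(G'+\Gamma_s)$. If the $\Gamma_s$ were unbounded, a normalized limit would be a non-zero effective movable divisor supported on $\Gamma$. But every effective divisor supported on $\Gamma$ is its own negative part \cite[Lemma 3.7(5)(6)]{LX25}.

(2) If $\Nn$ is a test divisor for $(L,\Gg,Q)$, then $g^*\Nn+s(\ov D-g^*\ov L-\mathbf F)$ is one for $(D,g^*\Gg,E)$. It is numerically equivalent to $g^*\Nn$.

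(3) We may assume that $W$ is smooth, that it carries $E$, and that $\Gg$ descends to it. Choose a Cartier divisor $G_X$ with $p^*G_X\geq\Gg_W$. By negativity over $X$, a test divisor $\Nn$ for $(p^*D+F,\Gg,E)$ satisfies $\Nn\leq s\ov D+\ov{G_X}$. Let $G'$ be obtained from $p^*G_X$ by lowering the coefficient of $E$ to $\mult_E\Gg$. Then $\Nn_W\leq sp^*D+G'$, with equality along $E$. By negativity over $W$, $\Nn$ is a test divisor for $(D,\ov{G'},E)$.
\end{proof}

\begin{defn}
Let $(X,B,\Mm)/U$ be an lc g-pair and $\pi:X\to Z$ a morphism to a variety projective over $U$. We replace $Z$ by the Stein factorization of $\pi$. The g-pair is \emph{admissible over $Z$} if
\begin{itemize}
\item $\Mm-\ov{\pi^*H}$ is nef$/U$ for some ample$/U$ $\Rr$-divisor $H$ on $Z$,
\item $\kappa_\sigma(X/Z,D_X)\leq0$, and
\item $D_X$ is bounded along every lc place that is vertical over $Z$.
\end{itemize}
\end{defn}

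By Lemma \ref{bounded}(2)(3), admissibility is preserved by passing to a log smooth model, by an MMP$/Z$, and by lowering the boundary on a $\Qq$-factorial variety. It is also preserved by shrinking $U$.

\begin{thm}\label{adm}
If $(X,B,\Mm)/U$ is admissible over $Z$ and $D_X$ is pseudo-effective$/U$, then it has an NQC model.
\end{thm}

We prove this by induction on $n=\dim X$, the case $n=0$ being trivial. Until the end of Section 7 we assume it in dimension less than $n$.

The next proof follows the outline of \cite[Section 4]{LX25}. Descent along a Mori fiber space is used for the numerical canonical bundle formula in \cite{Zha26}.

\begin{prop}\label{fibration}
Theorem \ref{adm} holds if $\dim Z<n$.
\end{prop}
\begin{proof}
We use Proposition \ref{term}(2) freely to change the model.

\medskip\noindent\textbf{Step 1}. We reduce to a log smooth model $W$ with a contraction $W\to Y$ over $Z$ such that $\dim Y<n$, $\kappa_\sigma(W/Y,D_W)=0$, and $D_W$ is $\Rr$-linearly equivalent to an effective divisor on the generic fiber.

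Pass to a log smooth model, and run an MMP$/Z$ with scaling until $D_X$ is movable$/Z$. Now $X$ is $\Qq$-factorial klt. Since $\kappa_\sigma(X/Z,D_X)=0$, the divisor $D_X$ is numerically trivial on the generic fiber, hence over a non-empty open set $Z^0\subset Z$.

Suppose that $K_X$ is not pseudo-effective$/Z$. By \cite{BCHM10}, a $K_X$-MMP$/Z$ ends with a Mori fiber space $X'\to Y$. Over $Z^0$ this MMP is crepant for the g-pair, and $D_{X'}\sim_{\Rr,Y}0$ there. Take a log smooth model $W$ of $X$ dominating $X'$. Over $Z^0$, the difference $\ov{D_W}-\ov{D_{X'}}$ is effective and exceptional over $X'$. So $W\to Y$ has the required properties.

Suppose that $K_X$ is pseudo-effective$/Z$. On the generic fiber, $K_X$, $B$ and $\Mm_X$ are pseudo-effective with numerically trivial sum. So there $B=0$ and $\Mm_X\equiv0$, and $K_X\sim_\Qq0$ by \cite[V.4.9]{Nak04}. On a log smooth model $p:W\to X$ we have $\Mm_W\leq p^*\Mm_X$. As $\Mm_W$ is nef, equality holds on the generic fiber. By Lemma \ref{descent}, $\Mm_W$ is numerically equivalent over $U$ to a vertical divisor, and we replace $\Mm_W$ by that divisor. This preserves admissibility. It does not change the MMPs of $W$, so it does not affect the existence of an NQC model, by Proposition \ref{term}(1). Now $Y=Z$ has the required properties.

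\medskip\noindent\textbf{Step 2}. By \cite{AK00}, in the form of \cite[Theorem 2.2]{ACSS21}, $W\to Y$ has an equidimensional birational model $X_1\to Y_1$, with $Y_1$ smooth and $X_1$ $\Qq$-factorial toroidal. The toroidal boundary contains the exceptional divisors over $W$ and the preimage of the boundary of $W$. Give $X_1$ the boundary $\sum\max\{0,1-a(P,W)\}P$. Then $\ov{D_{X_1}}-\ov{D_W}$ is effective, exceptional over $W$, and zero along the lc places of $X_1$. So $X_1$ is admissible by Lemma \ref{bounded}(3).

By equidimensionality, $D_{X_1}\sim_{\Rr,Y_1}R\geq0$ with very exceptional vertical part. Lemma \ref{contract} gives $g:X_2\to Y_1$ with $D_{X_2}\sim_{\Rr,Y_1}0$. Apply Theorem \ref{cbf} with the pullback of $H$ removed from the nef part, and then add it back. We get an lc g-pair on $Y_1$ with $D_{X_2}\sim_\Rr g^*D_{Y_1}$. It is admissible over $Z$, by \eqref{disc} and Lemma \ref{bounded}(2). By induction and Proposition \ref{term}(1), it has an NQC model $Y'$ which is a birational contraction of $Y_1$.

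Take a log smooth model $W_2$ of $X_2$ with a morphism $g':W_2\to Y'$. Then $D_{W_2}\sim_\Rr g'^*D_{Y'}+R'$. Here $R'\geq0$ is the sum of a divisor exceptional over $X_2$ and the pullback of $\ov{D_{Y_1}}-\ov{D_{Y'}}$. Each prime divisor of $Y'$ is dominated by a divisor of $X_2$, whose transform is not in $R'$. So Lemma \ref{contract} applies over $Y'$, and contracting $R'$ gives an NQC model.
\end{proof}

\section{Extension of numerically trivial divisors}

The two results of this section do not involve g-pairs.

\begin{prop}\label{flat}
Let $W$ be smooth and projective over $U$, let $T\subset U$ be a subvariety, and let $\Sigma\subsetneq T$ be closed. Let $F=\sum F_a$ be a simple normal crossing divisor such that each $F_a$, and each component of each $F_a\cap F_b$, has image $T$. Let $F_a\to T_a\to T$ be the Stein factorization.

Let $D,G$ be $\Rr$-divisors on $W$, and let $\lambda_i>0$ tend to zero. Let $\psi_i$ be a decreasing sequence of b-divisors, each given by a divisor supported over $\Sigma$ on a model that is isomorphic to $W$ over $U\setminus\Sigma$. Assume:
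\begin{enumerate}
\item[(a)] each $D|_{F_a}$ is numerically vertical over $T$;
\item[(b)] each $\ov{D+\lambda_iG}+\psi_i$ is nef$/U$;
\item[(c)] each connected component of $F$ contains an $F_a$ with this property: for every $i$ and every prime divisor $w\subset T_a$, some prime divisor $Q$ over $F_a$ with image $w$ has $\mult_Q(\psi_i|_{F_a})\geq-1$.
\end{enumerate}
Then there are a closed set $\Sigma\subset\Sigma'\subsetneq T$, a resolution $W'\to W$ that is an isomorphism over $U\setminus\Sigma'$, and an $\Rr$-divisor $\Phi$ on $W'$ supported over $\Sigma'$, such that $D|_{W'}+\Phi$ is numerically trivial$/U$ on the strict transform of $F$.
\end{prop}
\begin{proof}
Choose vertical divisors $\Phi_a$ on $F_a$ with $D|_{F_a}+\Phi_a\equiv_U0$. We first make them agree on the intersections, and then glue them.

\medskip\noindent\textbf{Step 1}. We compute the limit of the $\psi_i$ over the codimension one points of $T_a$.

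Put $f_i=\psi_i|_{F_a}-\ov{\Phi_a}$. These vertical b-divisors decrease, and $f_i+\lambda_i\ov{G|_{F_a}}$ is nef$/U$. Fix a prime divisor $w\subset T_a$ and work over its generic point. For a prime divisor $Q$ over $F_a$ with image $w$, let $m_Q$ be its multiplicity in the pullback of $w$, and put $f_i[Q]=\mult_Q(f_i)/m_Q$.

On any resolution of $F_a$, let $Q_j$ be the components of the fiber over the generic point of $w$. Let $d$ be their dimension and $h$ an ample class. If there is more than one component, then $d\geq1$. The trace of a nef b-divisor has non-negative degree on $Q_j$, so
\[
\sum_{l\neq j}\big(f_i[Q_l]-f_i[Q_j]\big)\,m_{Q_l}\,(Q_l\cdot Q_j\cdot h^{d-1})\geq-c\lambda_i
\]
with $c$ independent of $i$. The fiber is connected. Starting at a component where $f_i[Q_j]$ is maximal and moving to adjacent components, we get $f_i[Q_l]-f_i[Q_j]=O(\lambda_i)$ for all $j,l$. Therefore
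\[
u_a(w):=\lim_if_i[Q]\in[-\infty,\infty)
\]
does not depend on $Q$.

Let $s_i$ be the maximum of $f_i[Q]$ over the components of the fiber on $F_a$ itself. Then $s_i\to u_a(w)$. Monotonicity and the negativity lemma give
\begin{equation}\label{squeeze}
u_a(w)\,w\leq f_i\leq s_i\,w,
\end{equation}
where $w$ stands for its pullback. For the components $F_a$ in (c), the $s_i$ are bounded below, so all $u_a(w)$ are finite.

Let $Y$ be a component of $F_a\cap F_b$, with Stein factorization $Y\to T_Y$. Restrict \eqref{squeeze} to $Y$. Over the codimension one points of $T_Y$, the $\psi_i|_Y$ converge to $\Phi_a|_Y+u_a$, and also to $\Phi_b|_Y+u_b$. By connectedness all $u_a(w)$ are finite. Almost all of them vanish, so $u_a=\sum u_a(w)w$ is a divisor on $T_a$. We obtain
\begin{equation}\label{cocycle}
\Phi_a|_Y-\Phi_b|_Y=u_b-u_a\quad\text{over the codimension one points of }T_Y.
\end{equation}

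\medskip\noindent\textbf{Step 2}. We arrange that $\Phi_a|_Y=\Phi_b|_Y$ for all $Y$.

Call a divisor $u$ on a normal finite cover of $T$ \emph{numerically Cartier} if it is the trace of a b-divisor $\widehat u\equiv_U0$. By negativity, $\widehat u$ is unique. Such divisors form a vector space that is stable under finite pullback.

The divisor $\Phi_a|_Y-\Phi_b|_Y$ is vertical and numerically trivial$/U$. On an equidimensional model of $Y\to T_Y$ with smooth base it is therefore a pullback, by Zariski's lemma. By \eqref{cocycle}, $u_b-u_a$ is numerically Cartier on $T_Y$, and $\Phi_a|_Y-\Phi_b|_Y$ is the pullback of $\widehat{u_b-u_a}$.

Take a normal Galois cover $\widetilde T\to T$ dominating all $T_a$ and $T_Y$. Form the graph whose vertices are the $T$-morphisms $\alpha:\widetilde T\to T_a$ and whose edges are the $T$-morphisms $\widetilde T\to T_Y$. Put $u_\alpha=\alpha^*u_a$. Let $e_\alpha$ be $u_\alpha$ minus the average of the $u_\beta$ over the connected component of $\alpha$.

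Differences along edges are numerically Cartier, so each $e_\alpha$ is numerically Cartier. The $e_\alpha$, and hence the $\widehat{e_\alpha}$, are Galois equivariant. So they descend to numerically Cartier divisors $e_a$ on $T_a$, and $e_b-e_a=u_b-u_a$ on each $T_Y$. The pullback of $\widehat{e_a}$ descends to the smooth variety $F_a$. Adding it to $\Phi_a$ achieves our aim.

\medskip\noindent\textbf{Step 3}. We glue the $\Phi_a$.

Let $\Sigma'$ be the union of $\Sigma$ and the images of the $\Supp\Phi_a$. After blowing up over $\Sigma'$, the preimage of $\Sigma'$ is a divisor $\sum E_l$, and $F+\sum E_l$ has simple normal crossings. Here $F$ now denotes the strict transform, and we pull back the $\Phi_a$.

Each $\Phi_a$ is a combination of components of the $E_l\cap F_a$. By Step 2, these coefficients take a constant value $c_\Lambda$ on each connected component $\Lambda$ of $E_l\cap F$. Let $W'$ principalize the ideals of all the $\Lambda$, and let $E_\Lambda$ be the resulting Cartier divisors. Then $\Phi=\sum c_\Lambda E_\Lambda$ restricts to the pullback of $\Phi_a$ on the strict transform of each $F_a$.
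\end{proof}

\begin{lem}\label{max}
Let $W\to U$ be projective and surjective with $W$ smooth, and let $\Sigma'\subsetneq U$ be closed. Suppose that $L=N+tF+R$, where $N$ is NQC$/U$, $t>0$, $F\geq0$ is a $\Qq$-divisor, and $R$ is supported over $\Sigma'$. Suppose that $L$ is numerically trivial$/U$ on $\Supp F$.

Let $D$ be a divisor equal to $L$ over $U\setminus\Sigma'$. Then for $\theta$ near the identity there is a nef$/U$ b-divisor $\Nn\leq\ov{\theta D}$, with equality over $U\setminus\Sigma'$.
\end{lem}
\begin{proof}
After blowing up over $\Sigma'$ and pulling back all divisors, the ideal of $\Sigma'$ defines a Cartier divisor $J$. Then $-J$ is nef$/U$. Take $\theta$ such that $\theta N$ is nef$/U$ and $\theta(t)>0$, and an integer $c>0$ with $cJ\geq\theta R$. We have
\[
\theta L-cJ-\theta N=\theta(t)F-(cJ-\theta R).
\]
The right side is a difference of two effective $\Qq$-divisors. Multiply both by a common integer to make them Cartier, and take the normalized blow-up of the sum of their ideals. There the difference becomes $E_1-E_2$, where $E_1,E_2$ are effective and $\Qq$-Cartier with disjoint supports, $E_1$ lies over $\Supp F$, and $E_2$ lies over $\Sigma'$. Omitting pullbacks, put
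\[
N'=\theta N+E_1=\theta L-cJ+E_2 .
\]

Let $\ell$ be a curve over a point of $U$. If $\ell\not\subset\Supp E_1$, then the first expression gives $N'\cdot\ell\geq0$. Otherwise $E_2\cdot\ell=0$ and $\theta L\cdot\ell=\theta(L\cdot\ell)=0$, so the second gives $N'\cdot\ell\geq0$. Thus $N'$ is nef$/U$, and it equals $\theta D$ over $U\setminus\Sigma'$. Take $\Nn=\ov{N'}-c'\ov J$ with $c'\gg0$.
\end{proof}

\section{The birational case}

We now suppose that $\pi:X\to Z$ is birational. Then every lc place is vertical over $Z$, and the nef part of an admissible g-pair is big$/U$. We use the notation of Section \ref{sec:st} with $A=\pi^*H$. The \emph{generic fiber} of an lc center means its generic fiber over its image in $Z$.

\begin{lem}\label{nefcase}
Let $(X,B,\Mm)/U$ be admissible over $Z$, with $D_X$ nef$/Z$.
\begin{enumerate}
\item For every lc center $V$, the g-pair $S$ obtained by adjunction is admissible over $Z$.
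\item If $D_X$ is nef$/U$, then it is NQC$/U$.
\end{enumerate}
\end{lem}
\begin{proof}
For each lc place $E$ and each $s\geq0$, $s\ov{D_X}$ is a test divisor for $(D_X,0,E)$. So $\deg_E\ov{D_X}=0$, and $D_X$ is numerically trivial on the generic fiber of every lc center. The variety $S$ and its lc centers are finite over lc centers of $X$, so Lemma \ref{bounded}(1) gives (1).

In (2), each $D_S$ is nef$/U$, hence NQC$/U$ by induction on $n$. Apply Lemma \ref{nqc}.
\end{proof}

\begin{prop}\label{overZ}
Theorem \ref{adm} holds if $Z=U$ and $X\to U$ is birational.
\end{prop}
\begin{proof}
Take $H=0$. We use induction on the number $k$ of subvarieties of $U$ that are images of lc centers. The argument includes the case $k=0$.

Pass to a log smooth model on which the preimages of these subvarieties are divisors having simple normal crossings with the boundary. Then
\begin{itemize}
\item[$(*)$] every lc center lies in a component of $\lfloor B\rfloor$ with the same image in $U$.
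\end{itemize}
Run an MMP$/U$ with scaling of an ample divisor $G$. Its models are $\Qq$-factorial dlt, are admissible, and satisfy $(*)$. If it terminates, we are done by Lemma \ref{nefcase}(2). Suppose that it is infinite.

\medskip\noindent\textbf{Step 1}. We localize on $U$.

The closure in $U$ of the union of the images of the $C_i$, for $i\geq j$, is independent of $j\gg0$. Call it $\Sigma$, and fix a generic point of it. The MMP stays infinite over every neighborhood of this point, so we may shrink $U$ around it whenever we wish. Thus we assume that $\Sigma$ is irreducible and lies in the image of every lc center.

Put $U^0=U\setminus\Sigma$. For $i\gg0$ the steps are isomorphisms over $U^0$. As the scaling numbers tend to zero, $D_i$ is nef over $U^0$. It is NQC over $U^0$ by Lemma \ref{nefcase}(2).

Let $V$ be a surviving center, with lc place $E$. The b-divisors $\lambda_i^{-1}\ov{D_i}+\ov{G_i}$ are test divisors for $(D,\ov G,E)$. So on the generic fiber of any fixed resolution of $S$,
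\begin{equation}\label{deg}
\deg\big(\ov{D_i+\lambda_iG_i}\,|_S\big)\leq c\lambda_i
\end{equation}
with $c$ independent of $i$. In particular, if no step with $i\geq m$ meets the generic fiber of $V$, then $D_m$ is numerically trivial on that fiber.

\medskip\noindent\textbf{Step 2}. After shrinking $U$, the surviving centers with image $\Sigma$ are met by only finitely many steps.

Suppose that $V$ is a critical center with image $\Sigma$. Shrink $U$ so that every member of the finite set $\mathcal Q$ dominates $\Sigma$. It suffices to show that $V$ is then no longer critical, since we can repeat this for the finitely many centers. Assume that it still is.

By \eqref{psef}, $\deg(\ov{D_i}|_S)\geq0$. So \eqref{deg} bounds the degree of the effective b-divisor $\Delta_i(G)$ on a resolution carrying $\mathcal Q$. Hence $\delta_i(G)$ is bounded for each $Q\in\mathcal Q$. By Lemma \ref{discrete}(2), it takes finitely many values on $I_Q$. By \eqref{scaling}, so does $\delta_i(D)$. Proposition \ref{stable} shows that the MMP is stable on $V$.

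We claim that $S_m$ is admissible over $U$ for $m\gg0$. By Step 1, $D_{S_m}$ is numerically trivial on the generic fibers of its lc centers. Let $F$ be the geometric generic fiber of a resolution of $S_m$ over its Stein factorization. Since \eqref{exc} is effective and exceptional over $S_i$, the divisor $P_\sigma((D_m+\lambda_iG_m)|_F)$ is the trace of $\ov{D_i+\lambda_iG_i}|_F$. As $G_m|_F\geq0$, it is at least $P_\sigma(D_m|_F)$. By \eqref{deg}, $P_\sigma(D_m|_F)\equiv0$. The claim now follows from Lemma \ref{bounded}(1).

By induction on $n$, $S_m$ has an NQC model. This contradicts Proposition \ref{term}(3).

\medskip

Fix $m\gg0$. By Steps 1 and 2, $D_i$ is numerically trivial on the generic fiber of every lc center of $X_i$ for $i\geq m$. By Lemma \ref{bounded}(1) and induction on $n$,
\begin{itemize}
\item[$(**)$] for every surviving center and every $i\geq m$, the g-pair $S_i$ has an NQC model.
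\end{itemize}

\medskip\noindent\textbf{Step 3}. We prove that $D$ is tame along every surviving center whose image meets $U^0$.

Assume that there are such centers, and let $T$ be minimal among their images. Then $\Sigma\subsetneq T$. Let $\Gamma$ be the sum of the components of $\lfloor B_m\rfloor$ with image $T$. For $0<t<1$, the g-pair $(X_m,B_m-t\Gamma,\Mm)$ is admissible. By $(*)$, none of its lc centers has image $T$. By induction on $k$, it has an MMP $X_m\dashrightarrow X'$ such that $D'-t\Gamma'$ is NQC$/U$, where $D',\Gamma'$ are the transforms of $D_m,\Gamma$.

Take $t$ small. Since $D_m-t\Gamma=t(D_m-\Gamma)+(1-t)D_m$, Lemma \ref{trivial} shows that this MMP is $D_m$-trivial over $U^0$. So $\ov{D_m}=\ov{D'}$ over $U^0$.

Take a common resolution $p:W\to X_m$, $q:W\to X'$ such that $q^{-1}(\Gamma')$ is a simple normal crossing divisor. Let $F=\sum F_a$ be the sum of its components that dominate $T$. After further blow-ups, all components of the $F_a\cap F_b$ dominate $T$. For $i\geq m$, put
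\[
\psi_i=\ov{D_i+\lambda_iG_i}-\ov{D_m+\lambda_iG_m}.
\]
By \eqref{scaling}, $\psi_{i+1}-\psi_i=(\lambda_{i+1}-\lambda_i)(\ov{G_{i+1}}-\ov{G_m})\leq0$. We check the hypotheses of Proposition \ref{flat} for $p^*D_m$ and $p^*G_m$. Condition (b) is clear.

For (a), first let $F_a$ be the strict transform of a component of $\Gamma'$. It comes from a component $V$ of $\Gamma$. By $(**)$, $\ov{D_m|_V}$ is, up to $\sim_\Rr$, the sum of a nef$/U$ b-divisor and an effective one. It is numerically trivial on the generic fiber. So the effective part is vertical, and Lemma \ref{descent} applies to the nef part. Hence $p^*D_m$ is numerically vertical on $F_a$, and so is $q^*D'$.

Any other $F_b$ satisfies $q(F_b)\subset q(F_a)$ for some such $F_a$. Choose a subvariety of $F_a$ that is generically finite onto $q(F_b)$. Restrict to a resolution of it, push forward to a resolution of $q(F_b)$ using \eqref{proj}, and pull back to $F_b$. This shows that $q^*D'$, and hence $p^*D_m$, is numerically vertical on $F_b$.

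For (c), note that $q$ has connected fibers. So each connected component of $F$ contains the strict transform $F_a$ of a component $V$ of $\Gamma$. Given $i$ and $w\subset T_a$, choose a prime divisor $Q$ on $V_i$ with image $w$. Then
\[
\mult_Q(\psi_i|_V)\geq\mult_Q\big((\ov{D_i}-\ov{D_m})|_V\big)=a(Q,V_m)-a(Q,V_i)\geq-1 .
\]

Proposition \ref{flat} now gives $\Sigma'\subsetneq T$, $W'$ and $\Phi$. Enlarge $\Sigma'$ so that the components of $q^{-1}(\Gamma')$ outside $F$ lie over it. On $W'$, put $L=p^*D_m+\Phi$ and $N=q^*(D'-t\Gamma')$. Then $L=N+tF^++R$, where $F^+\geq0$ is a $\Qq$-divisor supported on the strict transform of $F$, and $R$ is supported over $\Sigma'$.

By Lemma \ref{max}, for $\theta$ near the identity there is a nef$/U$ b-divisor below $\ov{\theta D_m}$, with equality over $U\setminus\Sigma'$. By the minimality of $T$, no surviving center whose image meets $U^0$ maps into $\Sigma'$. Since $D$ is a convex combination of such divisors $\theta D$, it is tame along these centers.

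\medskip\noindent\textbf{Step 4}. We conclude.

A critical center has image meeting $U^0$, by Step 2. By Step 3 and Proposition \ref{stable}, the MMP is stable on it. This contradicts $(**)$ and Proposition \ref{term}(3). So the steps eventually avoid all lc centers, and the MMP is finite by Lemma \ref{away}. This is a contradiction.
\end{proof}

\begin{prop}\label{birational}
Theorem \ref{adm} holds if $\pi$ is birational.
\end{prop}
\begin{proof}
By Proposition \ref{overZ} over $Z$ and Proposition \ref{term}, we may assume that $D=D_X$ is nef$/Z$. There is $\epsilon>0$ such that $H\cdot\ell\geq\epsilon$ for all curves $\ell\subset Z$ over points of $U$. No $D$-negative ray is contracted by $\pi$, so the length bound shows that $D+cA$ is nef$/U$ for $c\gg0$. By Lemma \ref{nefcase}(2) for $(X,B,\Mm+c\ov A)$, it is NQC$/U$.

Run a $D$-MMP$/U$ with ample scaling, and let $V$ be a surviving center. We claim that $S_i$ has an NQC model whenever $D_{S_i}$ is pseudo-effective$/U$. Take log smooth models of $S_0$ and $S_i$ on a common resolution. The first is admissible over $Z$ by Lemma \ref{nefcase}(1). The second has smaller boundary, so it is admissible too. The claim follows from induction on $n$ and Proposition \ref{term}(2).

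By Proposition \ref{stable}, the MMP is stable on every critical center. By the claim and Proposition \ref{term}(3), there is no critical center. So the MMP terminates by Lemma \ref{away}. On the last model the transform of $D$ is nef$/U$, and it is NQC$/U$ on each lc center by the claim. It is NQC$/U$ by Lemma \ref{nqc}.
\end{proof}

Propositions \ref{fibration} and \ref{birational} complete the proof of Theorem \ref{adm}.

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The MMP in question is an MMP for $(X,B,\Mm+\ov A)/U$. This g-pair is admissible over $Z$ by Lemma \ref{bounded}(1). If its canonical class is pseudo-effective$/U$, apply Theorem \ref{adm} and Proposition \ref{term}(1). Otherwise the scaling numbers cannot tend to zero. So the MMP is finite by Theorem \ref{full}, and it ends with a Mori fiber space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample}]
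Termination is Theorem \ref{full} for $(X,B,\Mm+\ov A)$. Suppose that the MMP ends with $(X',B',\Mm+\ov A)$ and that $D_{X'}$ is nef$/U$. We must show that $D_{X'}$ is semi-ample$/U$.

The map $X'\dashrightarrow X$ is an isomorphism at the generic points of the lc centers of $X'$. Choose an ample$/U$ Cartier divisor $H'$ on $X'$ avoiding these points. Choose an effective Cartier divisor $R$ on $X$, also avoiding them, with $\ov R\geq\ov{H'}$. Let $R'$ be its transform on $X'$. For $0<e\ll1$, the divisor $A-eR$ is ample$/U$, so
\[
\big(X',\,B'+e(R'-H'),\,\Mm+\ov{A-eR}\big)/U
\]
is a g-pair, with canonical class $D_{X'}-eH'$. Its log discrepancies are those of $X'$ lowered by $e(\ov R-\ov{H'})$. This b-divisor vanishes over the generic points of the lc centers, so the g-pair is lc for small $e$. By Theorem \ref{known}(3), $D_{X'}$ is semi-ample$/U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{antinef}]
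Condition (1) implies (2), with $C=0$ and $\Nn=-\ov{D_X}$.

Under (2), we have $-\ov{D_X}\equiv_U\ov{C+\Nn_X}=\Nn+\mathbf F$, where $\mathbf F\geq0$ by negativity. Since $(X,B+C,\Mm+\Nn)$ is lc, $\mathbf F$ vanishes along each lc place $E$ of $(X,B,\Mm)$. So $-D_X$ is pseudo-effective$/U$ on $X$ and on each such $E$, and hence on each lc center. This is (3).

Under (3), consider a very general fiber over $U$ of $X$ or of an lc center. On it, $D_X$ is either numerically trivial or not pseudo-effective. So Theorem \ref{main} applies, with $Z$ the image of $X$ in $U$ and $H=0$.
\end{proof}

\end{document}
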